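\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{rmq}{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\def\dem{\noindent\underline{\sl Proof}. }

\begin{document}
\title{On the unitary representations of good parity\\ of $p$-adic unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
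We prove that an irreducible representation of good parity of a unitary group over a $p$-adic field is unitary if and only if it belongs to an Arthur packet. The group need not be quasi-split and $p$ is arbitrary. This is the case of a conjecture of Tadi\'c and Hazeltine--Jiang--Liu--Lo--Zhang that remained after the work of Atobe--M\'inguez, Hazeltine--Liu--Lo and Chen--Zou on symplectic, orthogonal and metaplectic groups. We also show that the good parity part of any irreducible unitary representation is of Arthur type.
\medskip

\begin{center}{\bf R\'esum\'e}\end{center}
Nous montrons qu'une repr\'esentation irr\'eductible de bonne parit\'e d'un groupe unitaire $p$-adique, quasi-d\'eploy\'e ou non, est unitaire si et seulement si elle appartient \`a un paquet d'Arthur. Nous montrons aussi que la partie de bonne parit\'e de toute repr\'esentation unitaire irr\'eductible est de type Arthur.
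\end{abstract}

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$, let $E$ be a quadratic extension of $F$, and let $G$ be the unitary group of a non-degenerate hermitian space of dimension $N$ over $E$. We write $G^*$ for its quasi-split inner form. Cuspidal representations of $\GL(d,E)$ are identified with irreducible representations of $W_E$, and $R[a]$ is the irreducible representation of $\SL(2,\C)$ of dimension $a$. For unitary groups we say self-dual for conjugate self-dual, and a self-dual representation has the {\sl right sign} if its sign is $(-1)^{N-1}$. By standard base change, an Arthur parameter $\psi$ of $G$ is a self-dual representation of $W_E\times\SL(2,\C)\times\SL(2,\C)$ of dimension $N$, bounded on $W_E$ and of the right sign. It defines a stable virtual character of $G^*$ \cite{Mok} and, by transfer, a virtual character of $G$. The irreducible representations which occur in such a virtual character are said to be of {\sl Arthur type}.

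Let $\rho$ be a self-dual cuspidal representation and let $x\in\frac12\mathbb{Z}$. We call $\rho|\cdot|^x$ {\sl good} if $\rho\boxtimes R[2|x|+1]$ has the right sign. An irreducible representation of $G$ has {\sl good parity} if all the linear components of its cuspidal support are good. Every irreducible representation $\pi$ has a good parity part $\pi_\good$, obtained by removing from its parameter what is not good.

For a classical group, one expects that a representation of good parity is unitary exactly when it is of Arthur type. This is a conjecture of Tadi\'c \cite{Ta}, in the form given to it in \cite[Conjecture 1.2]{HJLLZ}. Atobe and M\'inguez proved it for symplectic groups and split odd orthogonal groups, and conjectured it for all quasi-split classical groups \cite{AM}. Starting from their theorem, Hazeltine, Liu and Lo obtained the even orthogonal groups \cite{HLL}. Chen and Zou obtained the even orthogonal groups, the non-split odd orthogonal groups and the metaplectic groups \cite{CZ}. These two papers use the theta correspondence. That method does not reach unitary groups, since the partner of a unitary group in a dual pair is again a unitary group.

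The aim of this article is to prove the conjecture for all unitary groups. We also obtain the stronger statement that $\pi_\good$ is of Arthur type whenever $\pi$ is unitary. The statements are in \ref{enonce}. We use the theorems of Arthur \cite{Ar} and Mok \cite{Mok}, as completed in \cite{AGIKMS}, and so inherit the hypotheses under which these are established, as do the papers just cited.

We too reduce to the theorem of Atobe and M\'inguez, but by another route. By Heiermann's work, the Bernstein block of $G$ containing a representation of good parity is equivalent to a block of a product $G'$ of split odd orthogonal groups, defined over suitable fields. This is set up in section \ref{hecke}. It remains to show that the equivalence respects unitarity and that it respects Arthur packets.

Unitarity is the subject of section \ref{unitarite}. The method of signatures is Vogan's \cite{Vo}, and Barbasch and Moy were the first to use it to compare a $p$-adic group with a Hecke algebra \cite{BM}. For equivalences which come from types, see \cite{BC}, \cite{Ci}; the same question is taken up in the preprint \cite{Tr}. We have no types at our disposal, $p=2$ being allowed, and we give a complete proof of what we need. The difficulty is that a positive form on a tempered representation of $G'$ gives a form for $G$ which is definite, but of unknown sign. We determine these signs by passing to groups of larger rank, where complementary series connect every discrete series to a cuspidal representation.

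The packets are compared in section \ref{paquets}. We do not use their explicit construction. We show instead that the twisted characters of general linear groups which define them have the same expansions on both sides. That these expansions depend only on combinatorial data is in the spirit of the formulas of M{\oe}glin and Waldspurger \cite{MW}.

\section{Packets and good parity}

Everything in \ref{defpaquet} and \ref{support} is known. It also applies to a split group $\SO(2m+1)$ over a $p$-adic field. In that case self-dual has its usual meaning, the right sign is the symplectic one, and the linear group is $\GL(2m)$.

\subsection{About the definition of the packets}\label{defpaquet}

We use the Langlands classification of the irreducible representations of $G$: see \cite{Ar}, \cite{Mok} in the quasi-split case and \cite[Theorem 1.6.1]{KMSW}, \cite[\S 3]{MR} in general. For a Langlands parameter $\phi$, let $S^G_\phi$ be the sum, in the Grothendieck group of $G$, of the standard modules whose Langlands quotient has parameter $\phi$. The {\sl infinitesimal parameter} of $\phi$ or of $\psi$ is its restriction to $W_E$ along $w\mapsto \mathrm{diag}(|w|^{1/2},|w|^{-1/2})$ in each copy of $\SL(2,\C)$.

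Let $\theta$ be the pinned involution of $\GL(N,E)$ which takes an irreducible representation to its conjugate dual. For a self-dual parameter $\phi$, let $M_\phi$ be the standard module of $\GL(N,E)$ and $L_\phi$ its Langlands quotient. We let $\theta$ act on $M_\phi$ so as to fix the Whittaker functional, and on $L_\phi$ by passing to the quotient. Write $\widetilde M_\phi$ and $\widetilde L_\phi$ for the twisted characters. If $\phi_\psi$ is the Langlands parameter attached to $\psi$, we have
$$
\widetilde L_{\phi_\psi}=\sum_\phi n(\psi,\phi)\,\widetilde M_\phi ,
$$
where $\phi$ runs over the self-dual parameters with the same infinitesimal parameter as $\psi$.

The stable virtual character $S^{G^*}_\psi$ is the one whose twisted transfer is $\widetilde L_{\phi_\psi}$ (\cite[Theorem 2.2.1]{Ar}, \cite[Theorem 3.2.1]{Mok}). Following \cite{MR}, we define $S^G_\psi$ as its transfer to $G$, multiplied by the Kottwitz sign of $G$. We let $\Pi_\psi(G)$ be the set of irreducible representations with a non-zero coefficient in $S^G_\psi$. They have the infinitesimal parameter of $\psi$.

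Suppose that $\psi$ has good parity, that is, all its irreducible summands are self-dual of the right sign. Then every $\phi$ in the sum above has the right sign, and
$$
S^G_\psi=\sum_\phi n(\psi,\phi)\,S^G_\phi. \eqno(1)
$$
Indeed, the twisted transfer of $S^{G^*}_\phi$ is $\widetilde M_\phi$, and its transfer to $G$ is $S^G_\phi$ times the Kottwitz sign. For tempered $\phi$ these are the character identities of the classification. The general case follows because transfer commutes with parabolic induction and a Levi subgroup has the same Kottwitz sign as $G$.

In the quasi-split case, $S^G_\psi$ is a sum with signs over the packet of Arthur or Mok, which consists of unitary representations. For split $\SO(2m+1)$ that packet has no multiplicity \cite{Moe11}, so it is equal to $\Pi_\psi(G)$.

\subsection{About cuspidal supports}\label{support}

We need the following facts (\cite{Moe07}, \cite{Moe14}, \cite{Xu}, and \cite[3.4, 3.5]{MR} for groups that are not quasi-split).

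\smallskip
(a) Let $\sigma$ be a cuspidal representation of a classical group and $\rho$ a self-dual cuspidal representation of a linear group. There is a unique real $\alpha_\rho\geq0$ such that $\rho|\cdot|^{\alpha_\rho}\rtimes\sigma$ is reducible. It lies in $\mathbb{Z}$ if $\rho$ has the right sign, and in $\frac12+\mathbb{Z}$ otherwise. The parameter of $\sigma$ is the sum of the $\rho\boxtimes R[a]$ with $a=2\alpha_\rho-1,2\alpha_\rho-3,\dots$ and $a>0$. Conversely, a discrete parameter of this shape, together with an alternating character of its component group, gives a cuspidal representation. For $\SO(2m+1)$, the group is split when the product of the signs is $1$.

\smallskip
(b) The infinitesimal parameter of a subquotient of $\rho_1\times\cdots\times\rho_k\rtimes\sigma$, with the $\rho_j$ cuspidal, is the sum of that of $\sigma$, of the $\rho_j$ and of their duals. A tempered parameter is determined by its infinitesimal parameter.

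\smallskip
(c) Write $\Jac_{\rho|\cdot|^x}$ for the $\rho|\cdot|^x$-isotypic part of the Jacquet module. If $\tau$ is tempered and $\Jac_{\rho|\cdot|^x}\tau\neq0$, the parameter of $\tau$ contains $\rho\boxtimes R[2x+1]$. If $\delta$ is a non-cuspidal discrete series, then for some summand $\rho\boxtimes R[a]$ of its parameter, with $a\geq2$, there is an embedding
$$
\delta\hookrightarrow\rho|\cdot|^{(a-1)/2}\rtimes\tau_0 .
$$
Here $\tau_0$ is irreducible and tempered, and its parameter is obtained from that of $\delta$ on replacing $\rho\boxtimes R[a]$ by $\rho\boxtimes R[a-2]$.

\subsection{Statements}\label{enonce}

Let $\pi$ be the Langlands quotient of $\Delta_1\times\cdots\times\Delta_k\rtimes\tau$, with the $\Delta_j$ essentially square integrable and $\tau$ tempered. We can write $\tau=\Delta\rtimes\tau_\good$, where $\tau_\good$ has good parity and $\Delta$ is tempered with no good element in its support. Then $\pi_\good$ is the Langlands quotient obtained by deleting $\Delta$ and those $\Delta_j$ whose support is not good. It is a representation of a group in the same Witt tower as $G$.

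\begin{thm}
Let $G$ be any unitary group over a $p$-adic field and let $\pi$ be an irreducible representation of $G$.

{\rm (i)} If $\pi$ has good parity, then $\pi$ is unitary if and only if it is of Arthur type.

{\rm (ii)} If $\pi$ is unitary, then $\pi_\good$ is of Arthur type.
\end{thm}

For $G=G^*$ the theorem remains true if Arthur type is defined by Mok's packets, since these contain the $\Pi_\psi(G)$ and consist of unitary representations. The proof occupies the rest of the article and ends in \ref{fin}. It takes as input the following result.

\begin{thm}[Atobe--M\'inguez {\cite[Theorem 3.1]{AM}}]
If $\pi'$ is an irreducible unitary representation of split $\SO(2m+1)$ over a $p$-adic field, then $\pi'_\good$ is of Arthur type.
\end{thm}

\section{Passing to split orthogonal groups}\label{hecke}

\subsection{The Hecke algebras}\label{heiermann}

Fix a cuspidal representation $\sigma$ of a unitary group, and a finite set $I$ of inertial classes of cuspidal representations of linear groups, each stable under duality. We assume that $I$ contains the classes which occur in the parameter of $\sigma$.

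Each class $i\in I$ has exactly two self-dual members $\rho_i^+$ and $\rho_i^-$. Let $\alpha_i^\pm$ be their reducibility points with $\sigma$, labelled so that $\alpha_i^+\geq\alpha_i^-$. Let $t_i$ be the number of unramified characters which fix $\rho_i^+$, and put $Q_i=q_E^{t_i}$. The class is identified with $\C^\times$ by the coordinate $z(\rho_i^\pm|\cdot|^s)=\pm Q_i^{-s}$.

For $n=(n_i)\in\mathbb{N}^I$, let $\cC_n$ be the Bernstein block with support $\bigotimes_i(\rho_i^+)^{\otimes n_i}\otimes\sigma$. It is a block of a unitary group $G_n$. Let $M$ be the corresponding Levi subgroup, $M^1$ the subgroup generated by its compact subgroups, and $\Sigma$ the representation compactly induced from an irreducible constituent of the restriction of the support to $M^1$. The algebra $B=\End_M(\Sigma)$ is the algebra of Laurent polynomials in the coordinates $z$. The parabolically induced representation $\Pi$ of $\Sigma$ is a finitely generated projective generator of $\cC_n$.

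Let $\HH_k(Q,\alpha^+,\alpha^-)$ be the algebra generated by $\C[z_1^{\pm1},\dots,z_k^{\pm1}]$ and $T_1,\dots,T_k$, subject to the braid relations of type $B_k$ and to
$$
(T_j+1)(T_j-q_j)=0,\qquad b\,T_j-T_j\,s_j(b)=f_j\,(b-s_j(b))
$$
for every Laurent polynomial $b$. For $j<k$, the reflection $s_j$ exchanges $z_j$ and $z_{j+1}$, and
$$
q_j=Q,\qquad f_j=\frac{Q-1}{1-z_{j+1}/z_j}.
$$
The reflection $s_k$ inverts $z_k$, and
$$
q_k=Q^{\alpha^++\alpha^-},\qquad f_k=\frac{q_k-1+(Q^{\alpha^+}-Q^{\alpha^-})z_k^{-1}}{1-z_k^{-2}} .
$$
Thus $f_k$ has a pole along $z_k=\pm1$ exactly when $\alpha^\pm\neq0$. When $\alpha^+=\alpha^-=0$, this is the algebra of type $D_k$ extended by an involution. Omitting $T_k$, we get the algebra $\cA_k(Q)$ of type $\GL(k)$.

\begin{thm}[Heiermann]
There are isomorphisms $\End_{G_n}(\Pi)\simeq\bigotimes_i\HH_{n_i}(Q_i,\alpha_i^+,\alpha_i^-)$ which are the identity on $B$. Similarly, the block of a linear group with support $\bigotimes_i(\rho_i^+)^{\otimes k_i}$ is described by $\bigotimes_i\cA_{k_i}(Q_i)$. Under the resulting equivalences of categories, parabolic induction corresponds to induction from the parabolic subalgebras, and tempered representations correspond to tempered modules. The same holds for split odd orthogonal groups.
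\end{thm}

See \cite{He11} and \cite[\S1 and Appendix C]{He17}, and also \cite{AMS}, \cite{So} for the compatibilities. The order in which the classes of $I$ are placed in $M$ does not matter: the intertwining operator which exchanges two inertially inequivalent cuspidal factors is an isomorphism commuting with $B$.

\subsection{Choice of the orthogonal groups}\label{choix}

For each $i\in I$ we choose a $p$-adic field $F_i$ and an inertial class over $F_i$ which is stable under duality. We require that it have the same invariant $Q_i$, and that its self-dual member $\rho_i'^{\pm}$ be symplectic exactly when $\rho_i^\pm$ has the right sign. There are three cases.

If neither of the $\rho_i^\pm$ has the right sign, take $q_{F_i}=Q_i$ and the class of the trivial character of $\GL(1,F_i)$.

If both have the right sign, take $q_{F_i}=Q_i$ and the class of a cuspidal representation of $\GL(2,F_i)$ with trivial central character and conductor $3$. Since the conductor is odd, it is not fixed by the unramified quadratic character. Both self-dual members have trivial central character, so they are symplectic.

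If the signs are opposite, then $Q_i$ is a square. This is clear when $E/F$ is unramified. When $E/F$ is ramified and $t_i$ is odd, $\rho_i^-$ is the twist of $\rho_i^+$ by the unramified quadratic character of $E^\times$; that character is trivial on $F^\times$, so the two signs agree. Take $q_{F_i}^2=Q_i$ and the class of a depth zero cuspidal representation of $\GL(2,F_i)$ with trivial central character. This representation is symplectic and is fixed by two unramified characters. The other self-dual member has non-trivial central character, so it is orthogonal.

Choose also a cuspidal representation $\xi_i$ of $\GL(2,F_i)$ with trivial central character and conductor greater than $3$. Consider the sum of $\xi_i$ and of the $\rho_i'^\pm\boxtimes R[a]$, for $a=2\alpha_i^\pm-1,2\alpha_i^\pm-3,\dots$ with $a>0$. It is a discrete symplectic parameter. Take an alternating character, and choose its value at $\xi_i$ so that the product of the signs is $1$. By \ref{support}(a) we get a cuspidal representation $\sigma_i'$ of a split odd orthogonal group over $F_i$, whose reducibility points with the $\rho_i'^\pm$ are the $\alpha_i^\pm$.

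Let $\cC_n'$ be the block with support $\bigotimes_i\big((\rho_i'^+)^{\otimes n_i}\otimes\sigma_i'\big)$. It is a block of a product $G_n'$ of split odd orthogonal groups, which we regard as a reductive group over $\mathbb{Q}_p$. Theorem \ref{heiermann} gives equivalences
$$
\Psi:\cC_n\longrightarrow\cC_n'
$$
which commute with parabolic induction and preserve temperedness. They take the generator $\Pi$ to the analogous generator $\Pi'$.

Let $\phi$ be a Langlands or Arthur parameter built on the classes of $I$. Keep its summands in the class $i$, replace each cuspidal representation by the one over $F_i$ with the same coordinate $z$, and add $\xi_i$. We call the result $\phi_i'$. Good elements correspond to good elements.

\begin{lem}
Let $\pi\in\cC_n$ be irreducible, with parameter $\phi$, and write $\Psi\pi=\bigotimes_i\pi_i'$. Then $\pi_i'$ has parameter $\phi_i'$, the standard module of $\pi$ goes to that of $\Psi\pi$, and $\Psi(\pi_\good)=\bigotimes_i(\pi_i')_\good$.
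\end{lem}

\dem By \ref{support}(a) and (b), the infinitesimal parameters of $\pi$ and of the $\pi_i'$ correspond. If $\pi$ is tempered, so are the $\pi'_i$, and then their parameters correspond. In general, $\Psi$ commutes with induction and preserves temperedness, so it preserves Langlands data. It also preserves the decomposition $\tau=\Delta\rtimes\tau_\good$ of \ref{enonce}. All the assertions follow.\qed

\subsection{About the automorphisms of the Hecke algebras}\label{auto}

We shall twice compare structures which are only known to agree on $B$.

\begin{lem}
Let $\HH$ be a tensor product of algebras $\cA_k(Q)$, or one of the algebras $\End_{G_n}(\Pi)$. Let $\varphi$ be an automorphism of $\HH$ which is the identity on $B$. In the second case, assume that twisting by $\varphi$ fixes the class of every irreducible module whose weights lie in the compact torus. Then $\varphi$ is conjugation by an element of $B^\times$.
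\end{lem}

\dem Extend scalars to the fraction field of the centre. For a simple reflection $s$, put $\iota_s=T_s-f_s$. Then
$$
b\,\iota_s=\iota_s\,s(b),\qquad \iota_s^2=q_s+f_s\,s(f_s),\qquad f_s+s(f_s)=q_s-1 .
$$
The first relation characterises $\iota_s$ up to a rational function. So $\varphi(\iota_s)=c_s\iota_s$ for a rational function $c_s$, and the second relation gives $c_s\,s(c_s)=1$. Now
$$
\varphi(T_s)=c_sT_s+(1-c_s)f_s
$$
belongs to $\HH$, which is free over $B$ on the $T_w$. Hence $c_s\in B$, and $c_s=1$ along the poles of $f_s$. Being a unit inverted by $s$, the function $c_s$ is of the form $\pm(z_j/z_{j+1})^{m_j}$ when $s$ is a transposition, and the pole of $f_s$ forces the sign $+$. When $s$ inverts $z_k$, it is of the form $\pm z_k^{m_k}$.

In the latter case we claim that $c_s=1$ along both $z_k=1$ and $z_k=-1$. We have only to consider a component along which $f_s$ is regular, so that the corresponding $\alpha^\pm$ is zero. Let $z$ be a point of the compact torus which is generic in that component. The principal series at $z$ is reducible, and its weights have multiplicity two. It therefore has an irreducible constituent whose $z$-weight space is a line. On this line $\iota_s$ acts by a scalar whose square is $(q_s+1)^2/4\neq0$. Twisting by $\varphi$ multiplies that scalar by $c_s(z)$, so $c_s(z)=1$. This proves the claim, and shows that $c_s=z_k^{m_k}$ with $m_k$ even.

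Conjugation by $b=\prod z_j^{y_j}$ multiplies $\iota_s$ by $b/s(b)$. It remains to solve $y_j-y_{j+1}=m_j$, together with $2y_k=m_k$ when $T_k$ is present, in each tensor factor.\qed

\section{Unitarity}\label{unitarite}

\subsection{Statement}\label{transfertunitaire}

\begin{prop}
An irreducible representation $\pi\in\cC_n$ is unitary if and only if $\Psi\pi$ is unitary.
\end{prop}

We first transport hermitian forms. We then express their signatures in terms of tempered representations, and finally compare the two notions of positivity on those.

\subsection{Hermitian forms}\label{formes}

Let $\Gamma$ be $G_n$ or $G_n'$. In this section, projective means finitely generated projective. The projective representations of $\Gamma$ are the direct summands of finite sums of representations $C_c^\infty(\Gamma/K)$, with $K$ compact open. The anti-involution $f^*(g)=\overline{f(g^{-1})}$ of $C_c^\infty(\Gamma)$ gives an antilinear contravariant functor $P\mapsto P^*$ on them, with $P^{**}=P$. Up to complex conjugation, $P^*$ is $\Hom_\Gamma(P,C_c^\infty(\Gamma))$. This functor preserves our blocks.

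An invariant sesquilinear form $\beta$ on a representation $X$ of finite length is the same thing as a family of sesquilinear pairings
$$
\beta_P:\Hom(P,X)\times\Hom(P^*,X)\longrightarrow\C ,
$$
natural in $P$. For $P=C_c^\infty(\Gamma/K)$, the pairing is the restriction of $\beta$ to $X^K$. The form is hermitian if and only if $\beta_{P^*}(y,x)=\overline{\beta_P(x,y)}$ for all $P$. It is non-degenerate if and only if all the $\beta_P$ are.

\begin{lem}
There is an isomorphism of functors $\Psi(P^*)\simeq\Psi(P)^*$, compatible with $P^{**}=P$. So $\Psi$ transports invariant hermitian forms. The isomorphism can be chosen so that a positive form on one irreducible unitary principal series goes to a positive form.
\end{lem}

\dem By Bernstein's second adjunction, $\Pi^*$ is induced from $\Sigma^*$ through the opposite parabolic subgroup, naturally in $\Sigma$. The opposite parabolic subgroup is conjugate to the original one by an element $w_0$ which normalises $M$, preserves the inertial class and inverts all the coordinates $z$. The representation $w_0\Sigma^*$ corresponds to a projective $B$-module of rank one, which is free. So $w_0\Sigma^*\simeq\Sigma$, and we get an isomorphism $\kappa:\Pi\to\Pi^*$.

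The formula $h^\dagger=\kappa^{-1}h^*\kappa$ defines an antilinear anti-automorphism of $\HH=\End(\Pi)$ which preserves $B$. On the torus it is the composite of hermitian duality, $z\mapsto\bar z^{-1}$, and of $w_0$. Therefore $z_j^\dagger=z_j$ for all $j$. In the same way $G_n'$ gives $\kappa'$ and $\dagger'$.

The automorphism $\varphi=\dagger\circ\dagger'^{-1}$ is linear and is the identity on $B$. An irreducible module with weights in the compact torus lies in a unitary principal series for both groups. It is thus isomorphic to its hermitian dual for $\dagger$ and for $\dagger'$, hence to its twist by $\varphi$. By Lemma \ref{auto}, we may multiply $\kappa'$ by an element of $B^\times$ so that $\dagger=\dagger'$.

The isomorphism $\kappa'\circ\Psi(\kappa)^{-1}:\Psi(\Pi^*)\to\Psi(\Pi)^*$ is now natural with respect to $\End(\Pi)$, so it extends to all projectives. Its failure to be compatible with biduality is an automorphism of the identity functor, that is, a unit of the centre of $\HH$. Such a unit is a multiple of a monomial invariant under all sign changes, so it is a scalar.

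Take an irreducible unitary principal series of $G_n$ with a positive form. The transported form is a non-zero multiple of a positive form for $G_n'$. Rescale the isomorphism of functors so that it is positive. A non-zero hermitian form then goes to a hermitian form, so the scalar is $1$.\qed

\medskip
From now on we identify the two blocks and their hermitian forms. A form may be {\sl $G$-positive} or {\sl $G'$-positive}, and we have to compare these two properties.

\subsection{Signatures}\label{signatures}

A {\sl hermitian projective} is a projective $P$ with an isomorphism $\eta:P\to P^*$ such that $\eta^*=\eta$. Let $X$ have finite length and carry a non-degenerate invariant hermitian form. Then $\Hom(P,X)$ is a finite-dimensional hermitian space. Let $d_P(X)$ be its dimension, and let $s_P(X)$ be the number of its positive squares minus the number of its negative squares.

For example, let $K\subset G_n$ be compact open and let $\lambda$ be an irreducible representation of $K$. The component in $\cC_n$ of the compactly induced representation of $\lambda$ is a hermitian projective, for which $\Hom(P,X)=\Hom_K(\lambda,X)$. We call it {\sl $G$-elementary}, and we define $G'$-elementary projectives in the same way. A form is $G$-positive if and only if $s_P(X)=d_P(X)$ for all $G$-elementary $P$, and likewise for $G'$. We shall use two standard facts.

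\smallskip
(S) {\sl If a virtual representation $Y$ satisfies $d_P(Y)=0$ for all $G$-elementary $P$, or for all $G'$-elementary $P$, then $d_P(Y)=0$ for every projective $P$.}

Indeed, $d_P$ is the trace of a function $f_P$. By the abstract Selberg principle (\cite{BB}, \cite{Da}), its regular orbital integrals vanish off the compact elements. These elements form an open and closed invariant set, so we may restrict $f_P$ to them without changing its traces. It is then a finite sum of functions supported in compact open subgroups. So $d_P$ is a linear combination of the dimensions attached to elementary projectives.

\smallskip
(J) Let $(X_t,\beta_t)$ be an analytic family of representations of $G_n'$ with invariant hermitian forms, where $t$ is real. On an interval where $\beta_t$ is non-degenerate, $s_P(X_t)$ is constant. At an isolated point of degeneracy $t_0$, the Jantzen filtration of $X_{t_0}$ has graded pieces $X^k$, with non-degenerate forms given by $\lim(t-t_0)^{-k}\beta_t$. For small $\varepsilon>0$,
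$$
s_P(X_{t_0+\varepsilon})=\sum_ks_P(X^k),\qquad s_P(X_{t_0-\varepsilon})=\sum_k(-1)^ks_P(X^k).
$$
This is the usual statement about families of hermitian matrices \cite[\S3]{Vo}. It applies to every hermitian projective, because the exact functor $\Hom(P,\cdot)$ commutes with the formation of the filtration.

\smallskip
For $r\geq n$ in $\mathbb{N}^I$, let $\upsilon$ denote a product of unitary cuspidal representations, $r_i-n_i$ of them in the class of $\rho_i'^+$. The functor $X\mapsto\upsilon\rtimes X$ from $\cC_n'$ to $\cC_r'$ is exact, and it carries forms, analytic families and Jantzen filtrations with it. The next lemma is Vogan's argument, run for all hermitian projectives at once.

\begin{lem}
Let $X\in\cC_n'$ be irreducible, with a non-zero invariant hermitian form. There are integers $e_j$ and finitely many irreducible tempered $\tau_j\in\cC_n'$, with $G'$-positive forms, such that
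$$
s_P(\upsilon\rtimes X)=\sum_je_j\,s_P(\upsilon\rtimes\tau_j)
$$
for all $r$, all $\upsilon$ and all hermitian projectives $P$ of $\cC_r'$.
\end{lem}

\dem Write $X$ as the Langlands quotient of a standard module $I(\tau,\nu)$, and let $\mu(X)$ be the squared norm of the real part of the cuspidal support of $\tau$. It takes finitely many values on the block. The real part of the cuspidal support of $X$ has squared norm $\mu(X)+\|\nu\|^2$. The other constituents of $I(\tau,\nu)$ have the same support and a smaller $\|\nu\|$ \cite[XI.2.13]{BW}, hence a larger $\mu$. We use descending induction on $\mu$. For tempered $X$ there is nothing to prove.

Since $X$ is hermitian, the long intertwining operator gives invariant hermitian forms on the $I(\tau,t\nu)$. After multiplication by a power of $t$ they are analytic for $0\leq t\leq1$. They are non-degenerate outside a finite set, and for $t>0$ the piece $X^0$ is the Langlands quotient. Apply (J) to $\upsilon\rtimes I(\tau,t\nu)$, moving from $t=1$ to $t=0$. This expresses $s_P(\upsilon\rtimes X)$ as an integral combination of terms $s_P(\upsilon\rtimes Y)$. Here $Y$ is either a piece at $t=0$, whose constituents are tempered, or a piece with $k\geq1$ at some $t>0$, whose constituents have larger $\mu$.

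Finally, a representation $Y$ with a non-degenerate form is Witt equivalent to an orthogonal sum of irreducible hermitian subquotients of $Y$, and $s_P$ depends only on the Witt class. The induction hypothesis finishes the proof. The coefficients obtained do not involve $r$, $\upsilon$ or $P$.\qed

\subsection{Positivity}\label{positivite}

An irreducible tempered $\tau\in\cC_r'$ is tempered, hence unitary, for both groups. So its $G'$-positive forms are $G$-definite, with a sign $c(\tau)=\pm1$.

The sign depends only on the discrete support of $\tau$ up to unitary unramified twists. To see this, induce the twists of a discrete series of a Levi subgroup. This gives a continuous family of $G'$-positive forms over a connected torus, so each $s_P$ is constant along it. The generic member is irreducible, so it is $G$-definite. All members are therefore $G$-definite with the same sign. By the normalisation in Lemma \ref{formes}, $c=1$ on the unitary principal series.

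\begin{lem}
Let $\tau\in\cC_n'$ be irreducible and tempered. If all the $r_i$ are large enough, the $G'$-positive form on $\upsilon\rtimes\tau$ is $G$-positive, for every $\upsilon$.
\end{lem}

\dem Write $\St(\rho,a)$ for the generalised Steinberg representation of length $a$. A tempered representation of some $G_m'$ occurs in $\times_j\St(\rho_j,a_j)\rtimes\delta$, with $\delta$ a discrete series. We attach to it the {\sl type} $(\mathfrak a,\delta)$, where $\mathfrak a$ is the formal sum of symbols $[a_j]$, each marked with the inertial class of $\rho_j$. By convention $[0]=[1]=0$. The constituents of $\upsilon\rtimes\tau$ have the type of $\tau$, and on $\cC_r'$ the sign $c$ depends only on the type. The unitary principal series have type $(0,\sigma')$, where $\sigma'=\bigotimes\sigma_i'$.

Call two types {\sl linked} if there is an analytic family $(X_t,\beta_t)$, $0\leq t\leq\frac12$, on some $G_m'$, with the following properties. The form $\beta_t$ is $G'$-positive for $t<\frac12$. The representation $X_0$ is tempered of the first type. The representation $X_{1/2}$ has a tempered constituent of the second type.

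Linked types have the same sign on $\cC_r'$ when $r\geq m$. Indeed, let $c$ be the sign of the first type. The form on $\upsilon\rtimes X_t$ is $G$-definite of sign $c$ for $t=0$, hence for all $t<\frac12$. By (J), the form on the $k$-th piece of $\upsilon\rtimes X_{1/2}$, multiplied by $(-1)^k$, is $G'$-positive and is $G$-definite of sign $c$. So the second type has sign $c$.

It is therefore enough to join every type to $(0,\sigma')$ by a finite chain of links, with no restriction on the ranks. We then take $r$ larger than all the ranks in the chain.

\smallskip
{\sl The linear part.} Let $a\geq2$. The complementary series
$$
\St(\rho,a-1)|\cdot|^{t}\times\St(\rho,a-1)|\cdot|^{-t}
$$
contains $\St(\rho,a)\times\St(\rho,a-2)$ at $t=\frac12$. Inducing it, we see that $(\mathfrak a+2[a-1],\delta)$ is linked to $(\mathfrak a+[a]+[a-2],\delta)$, for all $\mathfrak a$ and $\delta$. By induction on $a$, the symbols $[a-1]$ and $[a-2]$ can be inserted or deleted by a chain of links, and then so can $[a]$. Thus $(\mathfrak a,\delta)$ is joined to $(0,\delta)$.

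\smallskip
{\sl The discrete series.} Suppose that $\delta\neq\sigma'$. We work in a factor of the product where $\delta$ is not cuspidal. Take $\rho$, $a$ and $\tau_0$ as in \ref{support}(c), put $x=(a-1)/2$, and consider
$$
X_t=\St(\rho,a-1)|\cdot|^t\rtimes\tau_0 .
$$
This is irreducible at $t=0$, because $\rho\boxtimes R[a-1]$ has the wrong sign. It is irreducible for $0<t<\frac12$, because all the reducibility points involved lie in $\frac12\mathbb{Z}$. So it is a complementary series.

Put $\Delta=\St(\rho,a-2)$, which is empty if $a=2$, and $\Jac=\Jac_{\rho|\cdot|^x}$. In the Grothendieck group, both $X_{1/2}$ and $\Delta\rtimes\delta$ are contained in
$$
Y=\Delta\times\rho|\cdot|^x\rtimes\tau_0 .
$$
The parameter of $\tau_0$ does not contain $\rho\boxtimes R[a]$, so $\Jac\,\tau_0=0$. The geometric lemma then gives
$$
\Jac\,Y=\Jac\,X_{1/2}=\Jac(\Delta\rtimes\delta)=\Delta\rtimes\tau_0 .
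$$
By the first equality, every constituent of $Y$ on which $\Jac$ is non-zero occurs in $X_{1/2}$. By the second, one of these occurs in $\Delta\rtimes\delta$. So $([a-2],\delta)$ is linked to the type of $X_0$. The discrete series in the type of $X_0$ is the one in the type of $\tau_0$, and it has smaller rank than $\delta$. We conclude by the first step and by induction on the rank.\qed

\subsection{Proof of Proposition \ref{transfertunitaire}}

By Lemma \ref{formes}, $\pi$ is hermitian if and only if $\pi'=\Psi\pi$ is. We may assume that both are. Fix a hermitian form on $\pi'$, and take $e_j$ and $\tau_j$ as in Lemma \ref{signatures}. Choose $r$ so large that Lemma \ref{positivite} applies to all the $\tau_j$. Choose $\upsilon$ generic, so that $X=\upsilon\rtimes\pi'$ is irreducible \cite{Sa}. We then have
$$
s_P(X)=\sum_je_j\,d_P(\upsilon\rtimes\tau_j) \eqno(2)
$$
for all $G$-elementary $P$ and also for all $G'$-elementary $P$.

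Let $\varepsilon=\pm1$ and put $Y=\varepsilon X-\sum_je_j\,\upsilon\rtimes\tau_j$. By (2), the form on $X$ is $G$-definite of sign $\varepsilon$ if and only if $d_P(Y)=0$ for all $G$-elementary $P$. The same holds for $G'$. By (S) these two conditions are equivalent. Since $X$ is irreducible, it is unitary for $G_r$ if and only if it is unitary for $G_r'$.

For $G_r'$, the representation $X$ is irreducibly induced from the product of $\pi'$ with unitary cuspidal representations. For $G_r$ it is induced in the same way from $\pi$. A representation irreducibly induced from an irreducible hermitian representation is unitary exactly when the latter is, because an induced form is definite exactly when the inducing form is. The proposition follows.\qed

\section{The packets}\label{paquets}

Let $\psi$ be an Arthur parameter of good parity for $G_n$, with the infinitesimal parameter of some irreducible representation in $\cC_n$. The $\psi_i'$ of \ref{choix} are then Arthur parameters of good parity for the factors of $G_n'$. The map $\phi\mapsto(\phi_i')$ is a bijection between the sets which index formula (1) for $\psi$ and for the $\psi_i'$.

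\subsection{The twisted multiplicities}\label{tordu}

\begin{lem}
We have $n(\psi,\phi)=\prod_in(\psi_i',\phi_i')$.
\end{lem}

\dem The numbers $n$ are entries of the inverse of the unitriangular matrix $m$ defined by
$$
\widetilde M_\phi=\sum_{\phi_1}m(\phi,\phi_1)\,\widetilde L_{\phi_1}.
$$
So it is enough to compare the matrices $m$. The number $m(\phi,\phi_1)$ is the trace of $\theta$ on the multiplicity space of $L_{\phi_1}$ in the graded module of the socle filtration of $M_\phi$. It is computed from the chosen isomorphisms $M_\phi\to\theta M_\phi$ and $L_{\phi_1}\to\theta L_{\phi_1}$.

These choices can be described without Whittaker functionals. The standard modules with our infinitesimal parameter all contain, exactly once, the same generic irreducible representation $L_0$. It is the only one of these standard modules which is irreducible. The Whittaker functor is exact and vanishes on the other constituents. So the normalisation says that all the isomorphisms $M_\phi\to\theta M_\phi$ induce the same isomorphism $L_0\to\theta L_0$. Changing that isomorphism multiplies all the choices by one scalar, which does not affect $m$. Hence $m$ depends only on the block, on its standard modules, and on the isomorphism class of the functor $\theta$.

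The block of $\GL(N,E)$ is described by an algebra $\cA=\bigotimes_i\cA_{k_i}(Q_i)$. Let $\vartheta$ be the automorphism of $\cA$ given on the factor $\cA_k(Q)$ by
$$
z_j\mapsto z_{k+1-j}^{-1},\qquad T_j\mapsto T_{k-j}.
$$
The involution $\theta$ reverses the order of the cuspidal factors and inverts their coordinates. After restoring the order of the inertial classes as in \ref{heiermann}, we get an isomorphism of the projective generator with its transform by $\theta$. So $\theta$ is given by an automorphism of $\cA$ which agrees with $\vartheta$ on $B$. By Lemma \ref{auto} the two differ by an inner automorphism, and they define isomorphic functors.

Thus $m$ can be computed in $\cA$ with $\vartheta$. Standard modules, irreducible modules and $\vartheta$ are all tensor products over $i$. So $m$ is the tensor product of the matrices attached to the $\cA_{k_i}(Q_i)$.

The same argument applies to the linear group over $F_i$. Its algebra is the tensor product of $\cA_{k_i}(Q_i)$ and of an algebra of type $\GL(1)$ attached to $\xi_i$. The second factor contributes the matrix $(1)$.\qed

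\subsection{Comparison of the packets}\label{comparaison}

\begin{prop}
Let $\pi\in\cC_n$ be irreducible and write $\Psi\pi=\bigotimes_i\pi_i'$. The coefficient of $\pi$ in $S^{G_n}_\psi$ is the product of the coefficients of the $\pi_i'$ in the $S_{\psi_i'}$. In particular, $\pi$ belongs to the packet of $\psi$ if and only if each $\pi_i'$ belongs to the packet of $\psi_i'$.
\end{prop}

\dem The component of $S^{G_n}_\phi$ in $\cC_n$ is the sum of the standard modules of the irreducible representations of $\cC_n$ with parameter $\phi$. By Lemma \ref{choix}, $\Psi$ takes it to the component of $\bigotimes_iS_{\phi_i'}$ in $\cC_n'$. Now apply formula (1) on both sides, and Lemma \ref{tordu}.\qed

\subsection{Proof of the theorem of \ref{enonce}}\label{fin}

Suppose first that $\pi$ has good parity and belongs to $\Pi_\psi(G)$. Then $\psi$ has good parity, since it has the same infinitesimal parameter. Choose $\sigma$, $I$ and $n$ so that $\pi\in\cC_n$. By Proposition \ref{comparaison} each $\pi_i'$ lies in an Arthur packet of a split orthogonal group, so it is unitary. By Proposition \ref{transfertunitaire}, $\pi$ is unitary. This is one implication of (i). The other is a special case of (ii), which we now prove.

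Let $\pi$ be unitary. We first remove the inertial classes which are not stable under duality. Choose one class in each dual pair of such classes. Then $\pi\simeq\zeta\rtimes\pi_1$, where $\zeta$ is supported on the chosen classes and the support of $\pi_1$ involves only stable classes. Moreover, induction from this Levi subgroup is an equivalence on the block in question, since the Levi subgroup contains the stabiliser of the inertial support \cite{Ro}. The equivalence commutes with hermitian duality. So $\zeta\otimes\pi_1$ is hermitian, and it is then unitary, because it induces irreducibly to $\pi$. As $\pi_\good=(\pi_1)_\good$, we may replace $\pi$ by $\pi_1$.

We can now choose $\sigma$, $I$ and $n$ so that $\pi\in\cC_n$. By Proposition \ref{transfertunitaire}, each $\pi_i'$ is unitary. By the theorem of Atobe and M\'inguez, $(\pi_i')_\good$ lies in the packet of some Arthur parameter. That parameter has the infinitesimal parameter of $(\pi_i')_\good$. It is therefore the sum of $\xi_i$ and of symplectic representations $\rho_i'^\pm\boxtimes R[a]\boxtimes R[b]$.

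Let $\psi$ be the sum, over all $i$, of the corresponding representations $\rho_i^\pm\boxtimes R[a]\boxtimes R[b]$. They have the right sign, and by Lemma \ref{choix} their sum has the infinitesimal parameter of $\pi_\good$. So $\psi$ is an Arthur parameter of good parity for the group of $\pi_\good$, and the parameters we started from are the $\psi_i'$. Since $\Psi(\pi_\good)=\bigotimes_i(\pi_i')_\good$, Proposition \ref{comparaison} shows that $\pi_\good$ belongs to the packet of $\psi$.\qed

\begin{rmq}
The Langlands data of the $\pi_i'$ are read off from those of $\pi$ through $\Psi$. So the algorithms which recognise the representations of Arthur type of split odd orthogonal groups, recalled in \cite{AM}, decide the unitarity of the representations of good parity of all $p$-adic unitary groups. We make no claim to describe the whole unitary dual: outside good parity, part {\rm (ii)} of the theorem is only a necessary condition.
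\end{rmq}

\end{document}
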